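\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\s{\sigma}
\def\R{{\mathbb R}}

\title{One forbidden minor for positive braids of maximal signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baader's characterisation of positive braid links with positive Seifert form, and of their classification by simply laced Dynkin diagrams. The argument consists of elementary moves on braid words. It needs only one of the four original forbidden minors.
\end{abstract}

\maketitle

\section{Introduction}

A Seifert surface in $\R^3$ is a \emph{minor} of another one if it is isotopic to an incompressible, that is, $\pi_1$-injective subsurface of it. For connected subsurfaces of the interior, other than discs, this means that no component of the complement is a disc. A Seifert form with matrix $V$ is \emph{positive} if $V+V^{\mathrm T}$ is positive definite. Non-split closures of positive braids are fibred, so they come with a preferred surface and a preferred Seifert form. All links in this note are non-split.

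Baader~\cite{B} proved that whenever this form fails to be positive, the fibre surface has a minor from the following list, where a braid stands for its fibre surface:
\begin{align*}
T&=\s_1^4\s_2\s_1^4\s_2, & E&=\s_1^6\s_2\s_1^3\s_2,\\
X&=\s_1\s_2^2\s_1\s_3\s_2^2\s_3, & Y&=\s_1^3\s_2^2\s_1^3\s_2.
\end{align*}
We prove his theorem in the following sharper form.

\begin{theorem}
The Seifert form of a positive braid link is non-positive if and only if $X$ is a minor of its fibre surface.
\end{theorem}

The same argument yields the second result of~\cite{B}.

\begin{theorem}
The prime positive braid links with positive Seifert form are the closures of the braids

\smallskip
$A_r$ \quad $\s_1^{r+1}$ \quad $(r\geq 1)$,

\smallskip
$D_r$ \quad $\s_1^{r-2}\s_2\s_1^2\s_2$ \quad $(r\geq 4)$,

\smallskip
$E_r$ \quad $\s_1^{r-3}\s_2\s_1^3\s_2$ \quad $(r=6,7,8)$.

\smallskip
\noindent
These links are pairwise distinct, and the symmetrised Seifert form of each is the form of the Dynkin diagram of the same name.
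\end{theorem}

We call them the $ADE$ links. Our proof rests on one observation: the half twist
$$\Delta=\s_1\s_2\s_1=\s_2\s_1\s_2$$
becomes either $\s_1^2$ or $\s_2^2$, as we please, when a letter is deleted. On three strands, this replaces the search for four different minors by a count of squares. On more strands, it carries a pair of squares from one edge of the braid to the other. No figures, no list of $4$-braids and no recognition of plumbed surfaces are required.

Several ingredients come from~\cite{B}: the removal of $\s_1\s_2\s_1$ and $\s_2\s_3\s_2$, the plan of connecting two copies of $(\s_1\s_2^2)^2$ at the two edges, and the statement of Lemma~1. Our normal form for $3$-braids goes back to Garside~\cite{G} and Murasugi~\cite{M}. Gao, Shen and Weng~\cite{GSW} prove a Legendrian version of the dichotomy, also by rewriting words, through a longer case analysis in which both words of Lemma~1 appear. Baader and Dehornoy~\cite{BD} make a reduction similar to ours for divides, from six forbidden divides to two surface minors. Chains of linked bricks, which our induction replaces, are treated in detail by Liechti~\cite{L}. The $ADE$ classification has been extended to other classes of links in~\cite{BBG,F}.

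\section{Positive braid words}

All words are positive. A \emph{syllable} is a maximal run of equal letters. A \emph{subword} is obtained by a cyclic permutation followed by the deletion of arbitrary letters. If the indices occurring in a word $\beta$ form an interval, let $\Sigma(\beta)$ be the connected surface with one disc for each strand involved and one half-twisted band for each letter. We write $\beta\succeq\gamma$ if $\Sigma(\gamma)$ is a minor of $\Sigma(\beta)$, and $\beta\sim\gamma$ if the two surfaces are isotopic. Three standard facts will be used.

\smallskip
(F1) The surface $\Sigma(\beta)$ is a fibre surface~\cite{St}, so it is determined up to isotopy by its boundary~\cite{EN}. Hence it is unchanged by braid relations, conjugation, Markov moves, a shift of all indices, and the flip $\s_i\mapsto\s_{n-i}$ on $n$ strands.

\smallskip
(F2) If $\gamma$ is a subword of $\beta$, then $\beta\succeq\gamma$. Indeed, $\Sigma(\beta)$ retracts to a graph with one edge per letter, and $\gamma$ corresponds to a subgraph.

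\smallskip
(F3) The \emph{bricks}, or pairs of successive occurrences of one generator, form a basis of $H_1(\Sigma(\beta))$. Two bricks are \emph{linked} if they share a letter, or if they belong to neighbouring generators and their four letters alternate. With the sign convention of~\cite{B}, each brick has square $2$ for $V+V^{\mathrm T}$. Distinct bricks pair to $\pm1$ if they are linked and to $0$ otherwise, both for this form and for the intersection form (see~\cite{B,BLL}).

\smallskip
The bricks of the braids in Theorem~2 are linked according to the respective Dynkin diagrams. Since signs on a tree can be normalised, their forms are the positive definite forms $A_r$, $D_r$, $E_r$. In $X$, one brick $c$ is linked with four pairwise unlinked bricks $l_1,\dots,l_4$. For suitable orientations, the class $2c+l_1+\dots+l_4$ has square zero. Its intersection number with $l_1$ is $\pm2$, so it is non-zero in every surface containing $X$. Such a surface therefore has non-positive Seifert form.

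We will mostly detect $X$ through the word $Q=\s_1^2\s_2^2\s_1^2\s_2^2$.

\begin{lemma}
$Q\succeq X$.
\end{lemma}

\begin{proof}
Stabilise $Q$, apply braid relations, move the first $\s_3$ to the end, and use $\s_1\s_2\s_1^2=\s_2^2\s_1\s_2$:
\begin{align*}
Q&\sim\s_1^2(\s_2\s_3\s_2)\s_1^2\s_2^2=\s_3\s_1^2\s_2\s_1^2\s_3\s_2^2\\
&\sim\s_1(\s_1\s_2\s_1^2)\s_3\s_2^2\s_3=\s_1\s_2^2\s_1\underline{\s_2}\s_3\s_2^2\s_3.
\end{align*}
Deleting the underlined letter leaves $X$.
\end{proof}

\begin{lemma}
Let $A,B$ be words in $\s_3,\s_4,\dots$ such that the indices in $AB$ form an interval starting at $3$. Then $\s_2^2A\s_2^2B$ is a minor of
\begin{enumerate}
\item[(a)] $\s_1^2\s_2A\,\s_1^2\s_2B$;
\item[(b)] $A\s_2Bu$, for every word $u$ in $\s_1,\s_2$ such that $(\s_1\s_2^2)^2$ is a subword of $\s_2u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta A\Delta B\succeq\s_2^2A\s_2^2B$, and $\s_1$ commutes with $A$ and $B$. The word in (a) is conjugate to
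$$\s_1\s_2A\s_1\cdot\s_1\s_2B\s_1=\Delta A\Delta B.$$

In (b), two letters $\s_1$ cut the cyclic word $\s_2u$ into two arcs, each containing at least two letters $\s_2$. Keep these two $\s_1$ and two $\s_2$ from each arc, including the initial letter of $\s_2u$. What is left of $u$ is $\s_2\s_1\s_2^2\s_1$ or $\s_1\s_2^2\s_1\s_2$. Both equal $\s_1\Delta\s_1$, and
$$A\s_2B\s_1\Delta\s_1\sim\s_1A\s_2B\s_1\Delta=A\Delta B\Delta.\qedhere$$
\end{proof}

\section{Classification}

Both theorems will follow from this statement:

\smallskip
$(*)$ \emph{If $X$ is not a minor of $\Sigma(\beta)$, then the closure of $\beta$ is the unknot or a connected sum of one or more $ADE$ links.}

\smallskip
We argue by induction on the number $n$ of strands. The case $n\leq2$ is clear. Let $n\geq3$, and suppose that $\beta\not\succeq X$. By Lemma~1, also $\beta\not\succeq Q$. Let $W$ be the finite set of positive words conjugate to $\beta$ in the $n$-strand braid group. Each of them contains all generators, as the link is non-split.

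Call a word \emph{interlaced} if it has the subword $\s_i\s_{i+1}\s_i\s_{i+1}$ for every $1\leq i\leq n-2$. Suppose that some word in $W$ fails this test at $i$. After a cyclic permutation, all its letters $\s_i$ precede all its letters $\s_{i+1}$. Commutations then turn it into $\beta'\beta''$, where $\beta'$ is a word in $\s_1,\dots,\s_i$ and $\beta''$ is a word in $\s_{i+1},\dots,\s_{n-1}$. The link is a connected sum of the closures of $\beta'$ and $\beta''$. These are minors of $\beta$ on fewer strands, so induction applies. We may thus assume that \emph{every word in $W$ is interlaced}.

\medskip
\noindent
\textbf{$3$-braids}

\noindent
Choose $\Delta^kw\in W$ with $k$ maximal and, subject to this, with the number $s$ of syllables of the word $w$ minimal. Conjugation by $\Delta$ exchanges $\s_1$ and $\s_2$, so we may write $w=\s_1^{a_1}\s_2^{a_2}\s_1^{a_3}\cdots$. Conjugation also lets us move letters from one end of $w$ to the other, with $\s_1$ and $\s_2$ exchanged if $k$ is odd.

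Suppose that $s\geq2$. Then $k+s$ is even, since otherwise the first syllable could be merged with the last. Moreover, either $w=\s_1\s_2$ or all $a_i\geq2$. For if $w$ has at least three letters, a syllable of length one can be placed between its two neighbours, and forms another $\Delta$ with them.

Now reduce the factors $\Delta$ alternately to $\s_1^2$ and $\s_2^2$, ending with $\s_2^2$. This produces $k$ alternating squares, and $k+s$ of them if all $a_i\geq2$. Four would give $Q$. Thus $k\leq3$, and $k+s\leq3$ if all $a_i\geq2$. The remaining words, with $a,b\geq0$, are
$$\s_1^a\s_2^b,\qquad \Delta\s_1^a,\qquad \Delta^2\s_1^a,\qquad \Delta^2\s_1\s_2,\qquad \Delta^3,\qquad \Delta^3\s_1.$$
The first two are not interlaced. The other four represent $D_{a+4}$, $E_6$, $E_7$ and $E_8$, by the identity
\begin{equation}\label{eq:pq}
\s_1^p\s_2\s_1^q\s_2\sim\s_1^{p-2}\Delta\s_1^{q-2}\Delta=\Delta^2\s_1^{p-2}\s_2^{q-2}\qquad(p,q\geq2)
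\end{equation}
together with $\Delta^2\s_1^2\s_2\sim\Delta^3$ and $\Delta^2\s_1^3\s_2\sim\Delta^3\s_1$.

\medskip
\noindent
\textbf{The left edge} ($n\geq4$)

\noindent
For $n\geq4$ we will reach a contradiction. Choose $\beta\in W$ so that the numbers of letters $\s_1$, $\s_2$, $\s_{n-1}$, in this order, are lexicographically minimal. Suppose that two cyclically successive letters $\s_i$ enclose a single $\s_j$ with $|i-j|=1$, and otherwise only letters commuting with $\s_i$. Then we can bring these three letters together and replace $\s_i\s_j\s_i$ by $\s_j\s_i\s_j$. By minimality, this does not happen for $(i,j)=(1,2)$ or $(2,3)$. If $n\geq5$, it does not happen for $(n-1,n-2)$ either.

The letters $\s_2$ cut the cyclic word $\beta$ into \emph{gaps}, some of which may be empty. Call two gaps \emph{distant} if both arcs between them contain at least two letters $\s_2$. As $\beta$ is interlaced, at least two gaps contain $\s_1$, and at least two contain $\s_3$. The three excluded pairs $(i,j)$ now give the following.
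\begin{enumerate}
\item[(i)] Any two gaps containing $\s_1$ are distant. In particular, $(\s_1\s_2^2)^2$ is a subword of $\beta$, and there are at least four gaps.
\item[(ii)] A gap containing $\s_3$ but not $\s_1$ contains $\s_3$ at least twice.
\item[(iii)] If $n\geq5$, then $(\s_{n-1}\s_{n-2}^2)^2$ is a subword of $\beta$, by the argument for (i) with flipped indices.
\end{enumerate}

We claim that two gaps $g,h$ containing $\s_3$ are never distant. Suppose they are. If neither contains $\s_1$, then (ii) yields the subword $(\s_2^2\s_3^2)^2\sim Q$. So let $g$ contain $\s_1$, and let $g'$ be another gap containing $\s_1$, possibly $h$. Both $g'$ and $h$ are distant from $g$. Letters $\s_1$ and $\s_3$ in one gap can be ordered freely. Going once around the word from $g$, we therefore read the subword
$$\s_1\s_2^2\s_1\cdot\s_3\s_2^2\s_3\qquad\text{or}\qquad\s_3\s_2^2\s_3\cdot\s_1\s_2^2\s_1,$$
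according to whether $g'$ or $h$ comes first. Both are cyclic permutations of $X$. This proves the claim.

Among four or more cyclically ordered gaps, no three are pairwise adjacent. So exactly two gaps contain $\s_3$, and they are separated by a single $\s_2$. Collect all letters of index at least $3$ on the two sides of this $\s_2$, by commuting them past letters of index $1$ or $2$. After a cyclic permutation we obtain
\begin{equation}\label{eq:edge}
A\s_2Bu\in W,
\end{equation}
where $u$ is a word in $\s_1,\s_2$, and $A,B$ are words in $\s_3,\dots,\s_{n-1}$ that both contain $\s_3$. The cyclic order of the letters of index at most $2$ has not changed, nor has that of the letters of index at least $3$. By (i) and Lemma~2(b),
\begin{equation}\label{eq:start}
\beta\succeq\s_2^2A\s_2^2B.
\end{equation}

\medskip
\noindent
\textbf{$4$-braids}

\noindent
Here $A=\s_3^a$ and $B=\s_3^b$. Since $\beta\not\succeq Q$, \eqref{eq:start} forces $a=1$ or $b=1$. One of the relations $\s_3\s_2\s_3^b=\s_2^b\s_3\s_2$ and $\s_3^a\s_2\s_3=\s_2\s_3\s_2^a$ then turns \eqref{eq:edge} into a word with a single $\s_3$. This word is not interlaced, a contradiction.

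\medskip
\noindent
\textbf{$n$-braids} ($n\geq5$)

\noindent
We push the two squares in \eqref{eq:start} to the right. More precisely, we show for $k=2,\dots,n-3$ that
$$\beta\succeq\s_k^2A_k\s_k^2B_k,$$
where $A_k$ and $B_k$ both contain $\s_{k+1}$, and $A_kB_k$ is the cyclic word obtained from $\beta$ by erasing $\s_1,\dots,\s_k$. The case $k=2$ is \eqref{eq:start}.

Assume the statement for some $k<n-3$. The letters $\s_{k+2}$ cut the cyclic word $A_kB_k$ into arcs. At least two of these contain $\s_{k+1}$, as $\beta$ is interlaced. Hence some $\s_{k+1}$ in $A_k$ and some $\s_{k+1}$ in $B_k$ lie in different arcs, for otherwise all letters $\s_{k+1}$ would share one arc. Keep these two and delete every other $\s_{k+1}$. The letters of higher index commute with $\s_k$, so we are left with
$$\s_k^2A'\s_{k+1}A''\s_k^2B'\s_{k+1}B''\sim\s_k^2\s_{k+1}(A''B')\,\s_k^2\s_{k+1}(B''A').$$
Both $A_{k+1}=A''B'$ and $B_{k+1}=B''A'$ contain $\s_{k+2}$. Lemma~2(a), with shifted indices, gives the statement for $k+1$.

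Now take $k=n-3$ and flip the indices. We obtain $\beta\succeq\s_3^2C\s_3^2D$, where $C,D$ are words in $\s_1,\s_2$ that both contain $\s_2$. By (iii), $(\s_1\s_2^2)^2$ is a subword of $CD$. Since $\beta\not\succeq Q$, one of $C,D$ contains $\s_2$ only once, say $C=\s_1^i\s_2\s_1^j$. Lemma~2(b), with $u=\s_1^jD\s_1^i$, gives
$$\beta\succeq\s_3^2C\s_3^2D\sim\s_3^2\s_2\s_3^2u\succeq\s_2^2\s_3^2\s_2^2\s_3^2\sim Q.$$
This contradiction completes the proof of $(*)$.

\begin{proof}[Proof of Theorems 1 and 2]
The fibre surface of a connected sum is the boundary connected sum of the fibre surfaces of its summands, so its Seifert form is the orthogonal sum of theirs. By $(*)$, a positive braid link without the minor $X$ thus has positive Seifert form. The converse was seen in Section~2. This proves Theorem~1.

A prime positive braid link with positive Seifert form has no minor $X$, so it is an $ADE$ link by $(*)$. Conversely, the lattices $A_r$, $D_r$, $E_r$ are positive definite, orthogonally indecomposable and pairwise non-isomorphic. Hence the $ADE$ links have positive Seifert form, and they are prime and pairwise distinct.
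\end{proof}

Finally, one can see directly why $T$, $E$ and $Y$ are not needed. By \eqref{eq:pq} and cyclic permutations,
$$T\sim\Delta^2\s_1^2\s_2^2,\qquad E\sim\Delta^3\s_1^2,\qquad Y\sim\Delta\s_1^2\s_2^2\s_1^2.$$
Each of these words is a product of four half twists and squares, and reduces to $Q$.

\begin{thebibliography}{99}

\bibitem{B}
S.~Baader: \emph{Positive braids of maximal signature}, Enseign. Math.~\textbf{59} (2013), no.~3/4, 351--358; arXiv:1211.4824.

\bibitem{BD}
S.~Baader, P.~Dehornoy: \emph{Minor theory for surfaces and divides of maximal signature}, arXiv:1211.7348.

\bibitem{BLL}
S.~Baader, L.~Lewark, L.~Liechti: \emph{Checkerboard graph monodromies}, arXiv:1706.09210.

\bibitem{BBG}
M.~Boileau, S.~Boyer, C.~McA.~Gordon: \emph{On definite strongly quasipositive links and L-space branched covers}, arXiv:1811.08862.

\bibitem{EN}
D.~Eisenbud, W.~Neumann: \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud.~\textbf{110}, Princeton Univ. Press, 1985.

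\bibitem{F}
L.~Fernandez Vilanova: \emph{Checkerboard graph links and simply laced Dynkin diagrams}, arXiv:1907.10359.

\bibitem{GSW}
H.~Gao, L.~Shen, D.~Weng: \emph{Positive braid links with infinitely many fillings}, arXiv:2009.00499.

\bibitem{G}
F.~A.~Garside: \emph{The braid group and other groups}, Quart. J. Math. Oxford~(2) \textbf{20} (1969), 235--254.

\bibitem{L}
L.~Liechti: \emph{On the genus defect of positive braid knots}, arXiv:1805.05749.

\bibitem{M}
K.~Murasugi: \emph{On closed $3$-braids}, Mem. Amer. Math. Soc.~\textbf{151} (1974).

\bibitem{St}
J.~Stallings: \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math.~\textbf{32} (1978), 55--60.

\end{thebibliography}

\end{document}
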